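\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Jordan types and dual affine Robinson-Schensted]
{Jordan types and the dual affine Robinson-Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual affine Robinson-Schensted correspondence of Huang and Zhang is
computed by an infinite array of partitions. They conjectured that these
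partitions are the Jordan types of a generic operator lowering two affine
flags $E,F$, acting on the quotients $E_i/(E_i\cap F_j)$. We prove this for
every affine permutation and every very general operator, and we give one
explicit operator which has all the predicted types. We show that ``very
general'' cannot be replaced by ``lying in a Zariski open set'' in any rank
$n\ge2$, although it can when the distant partitions of the array have
distinct parts. The main step is a translation invariant form of the
Gansner-Saks theorem for finite subsets of $\ZZ^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $E,F$ be complete flags in $\CC^n$ whose relative position is a
permutation $w$. An operator $x$ {\em lowers} $E$ if $xE_i\subset E_{i-1}$
for all $i$. Take a general $x$ lowering both flags. By the work of
N.~Spaltenstein~\cite{Sp} and R.~Steinberg~\cite{St}, the Jordan types of $x$
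on the spaces $E_i$ and on the spaces $F_j$ form the two Robinson-Schensted
tableaux of $w$. More is true: the Jordan types on all the intersections
$E_i\cap F_j$ form Fomin's growth diagram of $w$ (see~\cite{BF}, and
also~\cite{vL}). This follows from a theorem of E.~Gansner~\cite{Ga} and
M.~Saks~\cite{Sa}. It says that a matrix with independent indeterminates at
the positions $p<q$ of a finite poset, and zeros elsewhere, has the
Greene-Kleitman partition of the poset as its Jordan type.

\subsection{}
For affine permutations, a Robinson-Schensted correspondence was found by
J.-Y.~Shi~\cite{Sh} in his description of Kazhdan-Lusztig cells. A bijective
form of it is the affine matrix-ball construction of~\cite{CPY}. Its relation
to affine Springer fibers was studied for rectangular types by
P.~Boixeda Alvarez, L.~Ying and G.~Yue~\cite{BYY}; see~\cite{FKV} for the
general framework proposed by G.~Lusztig.

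Recently D.~Huang and S.~W.~Zhang~\cite{HZ} attached to an affine permutation
$w$ a growth diagram $\Gamma_w(i,j)$, $i,j\in\ZZ$, and used it to define a
dual affine Robinson-Schensted correspondence. They were led to this diagram
by the following prediction (\cite{HZ}, Introduction and Conjecture~6.1). Let
$E,F$ be affine flags in relative position $w$, and let $x$ be a generic
regular semisimple operator lowering both of them. Then
\begin{equation}\label{conj}
\text{the Jordan type of $x$ on $E_i/(E_i\cap F_j)$ is $\Gamma_w(i,j)$
for all $i,j\in\ZZ$.}
\end{equation}

The Gansner-Saks theorem does not apply here. The operator $x$ commutes with
the loop variable, so its matrix is periodic, and on a large quotient the same
entry occurs many times. Different terms of a minor then give the same
monomial, and one has to show that they do not cancel. In dimension three the
analogous cancellation does occur (see Remark~\ref{sharp}).

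\subsection{}
We prove the conjecture for all $w$ (Theorem~\ref{main}). For any finite set
of pairs $(i,j)$, the equalities~\eqref{conj} hold on a dense Zariski open set
of operators. All of them hold at once if the independent matrix entries of
$x$ are algebraically independent over $\QQ$. They also hold for an explicit
operator, whose nonzero entries are $\exp(-|q-p|)$, where $p<q$ run over the
graph of $w$ and $|\cdot|$ is the Euclidean norm. The same theorem gives the
Jordan type on every finite-dimensional subquotient formed from the two flags
by sums and intersections. It is deduced from Theorem~\ref{plane}, which
concerns an arbitrary finite subset of $\ZZ^2$.

Since~\eqref{conj} consists of infinitely many conditions, one may ask whether
a single nonempty Zariski open set serves for all $(i,j)$. This stronger
reading of the conjecture is false for every $n\ge2$
(Theorem~\ref{open}.b). The counterexample is the longest element of the
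finite symmetric group, for which we determine exactly the operators
satisfying~\eqref{conj} (Proposition~\ref{longest}). On the other hand, the
stronger statement is true whenever $\Gamma_w(i,j)$ has distinct parts for all
large $i-j$ (Theorem~\ref{open}.a). We do not prove that this condition is
necessary.

\subsection{}
The arguments are elementary. As in the proof of the Gansner-Saks theorem, we
expand the minors of $z-x$ over families of disjoint chains. We then choose a
family which is shortest for a modified Euclidean length. Its chains do not
meet in the plane, and this fixes the sign. That disjoint planar paths carry a
constant sign is the idea of B.~Lindstr\"om~\cite{Li} and of I.~Gessel and
G.~Viennot~\cite{GV}; it has been applied to ranks of multiplication maps in
monomial algebras, see e.g.~\cite{CN}. Shortening two crossing segments by
exchanging their ends is a classical device going back to Monge. The
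Lindemann-Weierstrass theorem is used only to obtain an explicit operator.

\section{Nilpotent matrices attached to finite subsets of $\ZZ^2$}

\subsection{}
For $p,q\in\RR^2$ we write $p\le q$ if both coordinates of $q-p$ are
nonnegative, and $p<q$ if moreover $p\ne q$. Let $S\subset\ZZ^2$ be a set of
$N$ points. Denote by $g_k$ the largest cardinality of a union of $k$ chains
in $S$, and define $\lambda(S)=(\lambda_1,\lambda_2,\ldots)$ by
$$\lambda_1+\dots+\lambda_k=g_k.$$
By a theorem of C.~Greene~\cite{Gr2}, $\lambda(S)$ is a partition of $N$, and
the number of boxes in its first $k$ columns is the largest cardinality of a
union of $k$ antichains in $S$.

Let $\fn_S$ be the space of complex matrices $A=(A_{pq})_{p,q\in S}$ such that
$A_{pq}=0$ unless $p<q$. For a nilpotent operator $A$ we denote by $J(A)$ the
partition formed by the sizes of its Jordan blocks. Part a) of the next
theorem is contained in~\cite{Ga,Sa}; its proof is included since it comes
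from the same formula as b).

\begin{thm}\label{plane}
a) For any $A\in\fn_S$ we have $J(A)\le\lambda(S)$ in the dominance order.

b) If $A\in\fn_S$ is given by $A_{pq}=\exp(-|q-p|)$ for all $p<q$, then
$J(A)=\lambda(S)$.
\end{thm}

\begin{proof}
By a {\em $k$-family} we mean a set $\mathcal C$ of $k$ pairwise disjoint
nonempty chains in $S$. Let $|\mathcal C|$ be the number of points in their
union. A {\em link} of $\mathcal C$ is a pair $p<q$ of consecutive points of
one chain. We write $A^{\mathcal C}$ for the product of the $A_{pq}$ over all
links.

Let $P=\{p_1,\dots,p_k\}$ and $Q=\{q_1,\dots,q_k\}$ be numbered $k$-element
subsets of $S$. We say that $\mathcal C$ {\em joins} $P$ to $Q$ if $P$ is the
set of minima of its chains and $Q$ is the set of their maxima. In this case
we define a permutation $\sigma_{\mathcal C}$ of $\{1,\dots,k\}$ by the rule
that the chain with minimum $p_a$ has maximum $q_{\sigma_{\mathcal C}(a)}$.
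Let $D_{P,Q}(z)$ be the minor of $z-A$ obtained by deleting the rows $Q$ and
the columns $P$.

\begin{lem}\label{minor}
We have
$$D_{P,Q}(z)=\pm\sum_{\mathcal C}\sgn(\sigma_{\mathcal C})\,
A^{\mathcal C}\,z^{N-|\mathcal C|},$$
where the sum is over the $k$-families joining $P$ to $Q$.
\end{lem}

\begin{proof}
For each $a$ replace the row $q_a$ of $z-A$ by the unit row vector with $1$ in
the column $p_a$. The determinant of the new matrix is $\pm D_{P,Q}(z)$. A
permutation $\pi$ of $S$ can contribute to it only if $\pi(q_a)=p_a$ for all
$a$, and $\pi(p)\ge p$ for $p\notin Q$. The cycles of such a $\pi$ which avoid
$Q$ are fixed points. Cutting the other cycles at the arrows
$q_a\mapsto p_a$, we get a $k$-family $\mathcal C$ joining $P$ to $Q$, and
each such family arises exactly once.

If $\sigma_{\mathcal C}$ has $c$ cycles, then exactly $c$ cycles of $\pi$ meet
$Q$, so $\sgn\pi=(-1)^{|\mathcal C|-c}$. The family has $|\mathcal C|-k$
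links, so the corresponding product of matrix entries is
$(-1)^{|\mathcal C|-k}A^{\mathcal C}z^{N-|\mathcal C|}$. The two signs
multiply to $(-1)^{k-c}=\sgn\sigma_{\mathcal C}$.
\end{proof}

Let $\nu=J(A)$, completed by zeros to $N$ parts. The invariant factors of
$z-A$ are $z^{\nu_1},\dots,z^{\nu_N}$. Hence the greatest common divisor of
its minors of size $N-k$ is $z^{\nu_{k+1}+\dots+\nu_N}$, that is,
\begin{equation}\label{ord}
N-(\nu_1+\dots+\nu_k)=\min_{|P|=|Q|=k}\ord_zD_{P,Q}(z).
\end{equation}
By Lemma~\ref{minor} the right hand side is at least $N-g_k$. This proves a).

\subsubsection{}
To prove b), fix a unit vector $u\in\RR^2$ with positive coordinates and
irrational slope, and a unit vector $u'$ orthogonal to $u$. The function
$\langle u',\cdot\rangle$ is injective on $\ZZ^2$. For a finite chain
$C=\{c_1<\dots<c_r\}$ in $\RR^2$ we define its {\em cost}
$$\kappa(C)=\sum_{s=1}^{r-1}
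\bigl(|c_{s+1}-c_s|-\langle u,c_{s+1}-c_s\rangle\bigr).$$
If $C$ is nonempty, let $\wh C$ be the broken line formed by the ray
$c_1-\RR_{\ge0}u$, the segments $[c_s,c_{s+1}]$, and the ray
$c_r+\RR_{\ge0}u$. It is a totally ordered subset of $\RR^2$, and we traverse
it in increasing order. In the coordinates $\langle u,\cdot\rangle$,
$\langle u',\cdot\rangle$ it is the graph of a continuous piecewise linear
function on $\RR$. This function equals $\langle u',c_1\rangle$ near $-\infty$
and $\langle u',c_r\rangle$ near $+\infty$. We will use two properties of the
cost.

\begin{enumerate}
\item[(i)] Adding to $C$ a point of $\wh C$ changes neither $\wh C$ nor
$\kappa(C)$.
\item[(ii)] Deleting a point $y$ from $C$ does not increase $\kappa(C)$. It
strictly decreases $\kappa(C)$ if $\wh C$ changes its direction at $y$.
\end{enumerate}

Property (i) is clear. For an inner point of $C$, property (ii) is the
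triangle inequality. For an end point it is the inequality
$|v|\ge\langle u,v\rangle$, which is strict for $v\ne0$ unless $v$ has the
direction of $u$.

Now let $k$ be at most the number of nonzero parts of $\lambda(S)$, so that
$g_{k-1}<g_k$. If $k$ disjoint chains cover $g_k$ points, then none of them is
empty. In particular, there are $k$-families with $|\mathcal C|=g_k$. We call
such a family {\em optimal} if the sum of the costs of its chains is the least
possible among all $k$-families with $|\mathcal C|=g_k$.

\begin{lem}\label{uncross}
If $C,C'$ are distinct chains of an optimal family, then
$\wh C\cap\wh{C'}=\varnothing$.
\end{lem}

\begin{proof}
Suppose that the two lines meet. Their initial rays are parallel and disjoint,
so they have a first common point $y$, and they arrive at $y$ in different
directions. Since $C\cap C'=\varnothing$, we may assume that $y\notin C'$.
Then $\wh{C'}$ does not change its direction at $y$.

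Let $C_-$ (resp.\ $C_+$) be the set of points of $C$ which are $<y$
(resp.\ $>y$), and define $C'_\pm$ in the same way. Consider the chains
$$B=C_-\cup\{y\}\cup C'_+,\qquad B'=C'_-\cup\{y\}\cup C_+.$$
By (i),
$$\kappa(B)+\kappa(B')=\kappa(C\cup\{y\})+\kappa(C'\cup\{y\})
=\kappa(C)+\kappa(C').$$
The line $\wh B$ arrives at $y$ along $\wh C$ and leaves it along $\wh{C'}$.
So it changes its direction at $y$.

Delete $y$ from $B$. If $y\notin C$, delete it from $B'$ as well. We obtain
two disjoint chains whose union is $C\cup C'$. By (ii), their total cost is
smaller than $\kappa(C)+\kappa(C')$. Together with the other $k-2$ chains they
cover $g_k$ points, so they are nonempty. This contradicts optimality.
\end{proof}

\subsubsection{}
Choose an optimal family, and let $P$ and $Q$ be the sets that it joins.
Number each of these sets in increasing order of $\langle u',\cdot\rangle$.
For a family $\mathcal C$ joining $P$ to $Q$, let $L(\mathcal C)$ be the sum
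of the Euclidean lengths of its links. Then
\begin{equation}\label{length}
L(\mathcal C)=\sum_{C\in\mathcal C}\kappa(C)
+\sum_{a=1}^k\langle u,q_a-p_a\rangle .
\end{equation}
Let $A$ be the matrix of b). By Lemma~\ref{minor}, the coefficient of
$z^{N-g_k}$ in $D_{P,Q}(z)$ is
\begin{equation}\label{coef}
\pm\sum_{\mathcal C}\sgn(\sigma_{\mathcal C})\exp(-L(\mathcal C)),
\end{equation}
where $\mathcal C$ runs over the families joining $P$ to $Q$ with
$|\mathcal C|=g_k$. Let $L_0$ be the least value of $L(\mathcal C)$ in this
sum. The second sum in~\eqref{length} does not depend on $\mathcal C$, so
every family in~\eqref{coef} with $L(\mathcal C)=L_0$ is optimal. By
Lemma~\ref{uncross}, its broken lines are pairwise disjoint graphs of
continuous functions on $\RR$. Such functions are ordered in the same way near
$-\infty$ and near $+\infty$, so $\sigma_{\mathcal C}$ is the identity. Thus
$\exp(-L_0)$ occurs in~\eqref{coef} with a nonzero integer coefficient.

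All the numbers $L(\mathcal C)$ are algebraic. By the Lindemann-Weierstrass
theorem (\cite{Ba}, Theorem~1.4), the exponentials of distinct algebraic
numbers are linearly independent over $\QQ$. So~\eqref{coef} is not zero, and
\eqref{ord} together with a) gives $\nu_1+\dots+\nu_k=g_k$. This holds for all
$k$ up to the number of nonzero parts of $\lambda(S)$, whence
$\nu=\lambda(S)$.
\end{proof}

\begin{Rem}\label{sharp}
Consider the matrices in $\fn_S$ of the form $A_{pq}=c(q-p)$, where $c$ is an
arbitrary function. By Theorem~\ref{plane}, a general such matrix has type
$\lambda(S)$. Both the characteristic and the dimension matter here.

For $S=\{(0,0),(1,2),(2,1),(3,3)\}$ we have $\lambda(S)=(3,1)$. The only entry
of $A^2$ which can be nonzero is $2c(1,2)c(2,1)$, and it vanishes in
characteristic $2$.

Next, let $S\subset\ZZ^3$ consist of the twelve permutations of $(2,0,0)$,
$(1,1,0)$ and $(2,1,0)$; this is the example of H.~Brenner and
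A.~Kaid~\cite{BK}. The comparability graph is a cycle of length $12$, so
$\lambda(S)=(2^6)$. The two perfect matchings of the cycle contribute the same
monomial to the relevant minor of size $6$, with opposite signs. Hence
$\rk A\le5$ for every $c$.
\end{Rem}

\section{Operators lowering two affine flags}

\subsection{}
Let $K=\CC((t^{-1}))$, and let $V=K^n$ with the basis $e_1,\dots,e_n$. Define
$e_a$ for all $a\in\ZZ$ by $e_{a+n}=te_a$. The elements of $V$ are the formal
sums $\sum c_ae_a$ with $c_a\in\CC$ and $c_a=0$ for large $a$. An {\em affine
flag} is an increasing chain of $\CC[[t^{-1}]]$-lattices $L_i\subset V$,
$i\in\ZZ$, such that $\dim L_i/L_{i-1}=1$ and $L_{i+n}=tL_i$.

Let $w$ be an (extended) affine permutation, that is, a bijection
$\ZZ\to\ZZ$ with $w(b+n)=w(b)+n$. The points of the set
$$M_w=\{(w(b),b)\mid b\in\ZZ\}\subset\ZZ^2$$
will be called {\em marks}. This set is invariant under translation by
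$\delta=(n,n)$, and $a-b$ is bounded for $(a,b)\in M_w$. For a mark $p=(a,b)$
we put $e_p=e_a$. Let $E_i$ (resp.\ $F_j$) consist of the vectors supported on
the marks $(a,b)$ with $a\le i$ (resp.\ $b\le j$). By definition, two affine
flags are in relative position $w$ if they are $\GL_n(K)$-conjugate to the
pair $(E,F)$. So it is enough to consider this pair.

Let $\fn_w\subset\End_K(V)$ be the space of operators lowering $E$ and $F$.
They are all topologically nilpotent. They are exactly the operators of the
form
\begin{equation}\label{entries}
xe_q=\sum_{p\in M_w,\ p<q}x_{pq}e_p,\qquad x_{p+\delta,q+\delta}=x_{pq}\in\CC.
\end{equation}
The numbers $x_{pq}$, one for each pair of marks $p<q$ modulo $\ZZ\delta$,
will be called the {\em coordinates} of $x$. A {\em polynomial} on $\fn_w$ is
a polynomial in finitely many coordinates. The sets $\{f\ne0\}$, where $f$ is
a polynomial, form a base of the Zariski topology. Every nonempty open set is
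dense.

For a finite set $S\subset M_w$ we put $x_S=(x_{pq})_{p,q\in S}\in\fn_S$,
where $x_{pq}=0$ unless $p<q$. If $I'\subset I$ are lower order ideals of
$M_w$, then the vectors supported on them form $x$-stable subspaces of $V$. If
moreover $S=I\setminus I'$ is finite, then $x_S$ is the matrix of $x$ on the
quotient of these subspaces. This covers all the finite-dimensional
subquotients formed from the $E_i$ and $F_j$ by sums and intersections. In
particular, the space
$$V_{ij}=E_i/(E_i\cap F_j)\quad\text{corresponds to}\quad
S_{ij}=\{(a,b)\in M_w\mid a\le i,\ b>j\}.$$
The set $S_{ij}$ is finite, and it is empty for $i-j\ll0$.

\subsection{The growth diagram}\label{growth}
We recall the definition from~\cite{HZ}, sections~2 and~3. It is stated there
in terms of edge labels, the label of an edge being the column in which a box
is added along it. The {\em tile} $(i,j)$ is the unit square with the vertices
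$(i-1,j)$, $(i-1,j-1)$, $(i,j)$, $(i,j-1)$. We call $(i,j-1)$ its {\em last}
vertex. Denote the values of $\Gamma_w$ at these four vertices by
$\lambda,\mu,\nu,\rho$, in this order. One puts $\Gamma_w(i,j)=\varnothing$ if
$S_{ij}$ is empty, and determines $\rho$ from $\lambda,\mu,\nu$ as follows.

\begin{enumerate}
\item If $(i,j)$ is a mark, $\rho$ is $\lambda$ with a box added in the first
column.
\item If $(i,j)$ is not a mark and $\lambda=\mu=\nu$, then $\rho=\lambda$.
\item If $\mu\ne\nu$, then $\rho=\mu\cup\nu$ (the union of Young diagrams).
\item If $\mu=\nu$ is $\lambda$ with a box added in column $c$, then $\rho$ is
$\mu$ with a box added in column $c+1$.
\end{enumerate}

The value $\Gamma_w(i,j)$ depends only on the finite set $S_{ij}$. The above
rules are Fomin's rules for the Robinson-Schensted correspondence
(see~\cite{BF}), with the second coordinate reversed and all partitions
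transposed. So the transpose of $\Gamma_w(i,j)$ is the Robinson-Schensted
shape of the mirror image of $S_{ij}$. By~\cite{Gr1}, the sum of the first $k$
parts of this shape is the largest cardinality of a union of $k$ increasing
subsequences of the mirror image, that is, of $k$ antichains in $S_{ij}$.
Therefore
\begin{equation}\label{greene}
\Gamma_w(i,j)=\lambda(S_{ij}).
\end{equation}

We say that $x\in\fn_w$ is {\em good at} $(i,j)$ if its Jordan type on
$V_{ij}$ is $\Gamma_w(i,j)$. We say that $x$ is {\em good} if it is good at
every vertex, that is, if it satisfies~\eqref{conj}.

\begin{thm}\label{main}
Let $w$ be any affine permutation.

a) For each finite $S\subset M_w$, the set
$U_S=\{x\in\fn_w\mid J(x_S)=\lambda(S)\}$ is Zariski open and dense. In
particular, so is the set of operators which are good at a given vertex.

b) The operator $x^\circ$ with the coordinates $x^\circ_{pq}=\exp(-|q-p|)$
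lies in every $U_S$. In particular, it is good.

c) If the coordinates of $x\in\fn_w$ are algebraically independent over $\QQ$,
then $x$ is regular semisimple and lies in every $U_S$. In particular, it is
good.
\end{thm}

\begin{proof}
The numbers $\exp(-|q-p|)$ satisfy the periodicity condition
in~\eqref{entries}, so $x^\circ$ is an element of $\fn_w$. Now b) follows from
Theorem~\ref{plane}.b) and~\eqref{greene}.

Let $r_m$ be the rank of the $m$-th power of a nilpotent matrix of type
$\lambda(S)$. By Theorem~\ref{plane}.a), $\rk(x_S)^m\le r_m$ for all
$x\in\fn_w$. Hence $U_S$ is defined by the open conditions
$\rk(x_S)^m\ge r_m$, $1\le m\le|S|$. It is nonempty by b), and a) follows.

For each $m\le|S|$ choose a minor of $(x_S)^m$ of size $r_m$ which does not
vanish at $x^\circ$. The product of these minors is a nonzero polynomial with
integer coefficients. So it does not vanish at an operator $x$ as in c), and
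$x\in U_S$. Finally, the discriminant of the characteristic polynomial of $x$
is a power series in $t^{-1}$ whose coefficients are integer polynomials in
the coordinates. They are not all zero, because $\fn_w$ contains the regular
semisimple element $t^{-1}\diag(1,2,\dots,n)$. Thus an operator as in c) has
nonzero discriminant.
\end{proof}

The operators excluded in c) form a countable union of hypersurfaces. Thus the
conjecture of Huang and Zhang holds for a very general element of $\fn_w$.

\section{The locus of good operators}

\subsection{}
We now ask whether the good operators contain a nonempty open set. Let $w_0$
be the affine permutation with $w_0(b)=n+1-b$ for $1\le b\le n$.

\begin{thm}\label{open}
a) Suppose that the nonzero parts of $\Gamma_w(i,j)$ are distinct whenever
$i-j$ is large enough. Then the good operators form a dense Zariski open
subset of $\fn_w$.

b) Let $n\ge2$. Then every nonempty Zariski open subset of $\fn_{w_0}$
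contains a regular semisimple operator which is not good.
\end{thm}

For instance, a) applies to the affine permutation with $n=3$ and
$(w(1),w(2),w(3))=(1,3,2)$. In this case, for large $i-j$, the partition
$\Gamma_w(i,j)$ has two parts, equal to $2(i-j)/3$ and $(i-j)/3$ up to bounded
errors. The theorem is proved in~\ref{completion}, after two propositions.

\subsection{Critical tiles}
The following lemma is standard in the geometric treatment of tableau
algorithms (cf.~\cite{vL}).

\begin{lem}\label{local}
Let $x$ be a nilpotent operator on a finite-dimensional space $W$. Let
$L\subset H\subset W$ be an $x$-stable line and an $x$-stable hyperplane.
Denote by $\lambda,\mu,\nu,\rho$ the Jordan types of $x$ on $H/L$, $H$, $W/L$,
$W$.

a) If $\mu\ne\nu$, then $\rho=\mu\cup\nu$.

b) If the box $\mu/\lambda$ lies in column $c$, then the box $\rho/\nu$ lies
in column $c$ or $c+1$.
\end{lem}

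\begin{proof}
Let $h(W)$ be the largest $h\ge1$ such that $L\subset x^{h-1}W$. When we pass
from $W$ to $W/L$, the rank of $x^m$ drops by one for $0\le m<h(W)$, and does
not change for $m\ge h(W)$. The length of column $m$ of a Jordan type is
$\rk x^{m-1}-\rk x^m$. So $\nu$ is $\rho$ with a box removed from column
$h(W)$. By duality, $\mu$ is also $\rho$ with one box removed, and a) follows.

In the same way, $\mu/\lambda$ lies in column $h(H)$. Since
$xW\subset H\subset W$, we have $h(H)\le h(W)\le h(H)+1$. This proves b).
\end{proof}

We call a tile {\em critical} if rule (4) of~\ref{growth} applies to it, and
adding two boxes to column $c$ of $\lambda$ gives a partition. The latter
means that either $c=1$, or $c>1$ and $\lambda$ has at least two parts equal
to $c-1$.

\begin{prop}\label{critical}
An operator $x\in\fn_w$ is good iff it is good at the last vertex of every
critical tile.
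\end{prop}

\begin{proof}
Every operator is good at $(i,j)$ for $i-j\ll0$. By induction on $i-j$, it is
enough to show the following: if the tile $(i,j)$ is not critical and $x$ is
good at its first three vertices, then $x$ is good at the last one.

Put $S=S_{i,j-1}$ and $W=V_{i,j-1}$. Let $p$ be the mark with first coordinate
$i$, and $q$ the mark with second coordinate $j$. Then
$$S_{i-1,j}=S\setminus\{p,q\},\qquad S_{i-1,j-1}=S\setminus\{p\},\qquad
S_{ij}=S\setminus\{q\}.$$
If $p\notin S$ or $q\notin S$, then $S$ is one of these three sets, and we are
done by~\eqref{greene}. If $p=q$, then this point is incomparable with the
other points of $S$. So $W$ is the direct sum of $V_{i-1,j}$ and a Jordan
block of size one, in agreement with rule~(1).

In the remaining case $p$ and $q$ are distinct points of $S$, with $p$ maximal
and $q$ minimal. Apply Lemma~\ref{local} to $H=V_{i-1,j-1}$ and $L=\CC e_q$.
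If $\mu\ne\nu$, it gives rule~(3). If $\mu=\nu$, the type of $W$ is obtained
from $\mu$ by adding a box in column $c$ or $c+1$. The first alternative is
impossible because the tile is not critical, and the second is rule~(4).
\end{proof}

\subsection{An example}
Let $w=w_0$. The set $M_w$ is the union of the antichains
$$B_k=\{(kn+a,\ kn+n+1-a)\mid1\le a\le n\},\qquad k\in\ZZ,$$
and every point of $B_k$ is less than every point of $B_{k+1}$. The vector
attached to the $a$-th point of $B_k$ is $t^ke_a$. Therefore
$\fn_{w_0}=t^{-1}\gl_n(\CC[[t^{-1}]])$.

\begin{prop}\label{longest}
An operator $x=t^{-1}A+t^{-2}A'+\dots\in\fn_{w_0}$ is good iff all the leading
principal minors of all the powers $A^m$, $m\ge1$, are nonzero.
\end{prop}

\begin{proof}
Multiplication by $t$ identifies $V_{ij}$ with $V_{i+n,j+n}$. So we may assume
that $j=n-s$ and $i=mn+r$ with $1\le r,s\le n$. If $m\le0$, then
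$S_{ij}\subset B_0$ is an antichain, and every $x$ is good at $(i,j)$.

Let $m\ge1$. Put $d_0=s$, $d_m=r$, and $d_k=n$ for $0<k<m$. Then $S_{ij}$
consists of the first $d_k$ points of $B_k$, $0\le k\le m$. A union of $l$
chains can cover $\sum_k\min(l,d_k)$ points and no more. So the $l$-th part of
$\lambda(S_{ij})$ is the number of $k$ with $d_k\ge l$. These $k$ form an
interval. Hence the $h$-th power of a nilpotent matrix of type
$\lambda(S_{ij})$ has rank
$$r_h=\sum_{k=0}^{m-h}\min(d_k,d_{k+h}).$$

Write $V_{ij}=W_0\oplus\dots\oplus W_m$, where $W_k$ is spanned by the vectors
attached to $S_{ij}\cap B_k$. The operator $x^h$ maps $W_{k+h}$ into
$W_0\oplus\dots\oplus W_k$. Its component $W_{k+h}\to W_k$ is the upper left
submatrix of $A^h$ of size $d_k\times d_{k+h}$.

If all the leading principal minors of the powers of $A$ are nonzero, this
component has rank $\min(d_k,d_{k+h})$. By block triangularity the rank of
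$x^h$ on $V_{ij}$ is at least $r_h$, and by Theorem~\ref{plane}.a) it is
exactly $r_h$. So $x$ is good. Conversely, let $x$ be good, and take $r=s$ and
$h=m$. The only component of $x^m$ is $W_m\to W_0$, and its rank must be $r$.
So the leading principal minor of $A^m$ of size $r$ is nonzero.
\end{proof}

\subsection{The proof of Theorem~\ref{open}}\label{completion}
a) The set $M_w$ is a union of $n$ chains, so it has an antichain of largest
cardinality, and this antichain is finite. If $i-j$ is large, then $S_{ij}$
contains its translate by a multiple of $\delta$. So the length of the first
column of $\Gamma_w(i,j)$ is constant for large $i-j$, and no tile with large
$i-j$ is critical with $c=1$. By the hypothesis, no such tile is critical with
$c>1$ either. For $i-j\ll0$ all the partitions are empty. Hence there are
finitely many critical tiles modulo $\ZZ\delta$.

An operator is good at $(i,j)$ iff it is good at $(i+n,j+n)$. So by
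Proposition~\ref{critical} the good operators form the intersection of
finitely many sets $U_S$. It is open and dense by Theorem~\ref{main}.a).

\medskip
b) Suppose that $f$ is a nonzero polynomial such that every regular semisimple
$x$ with $f(x)\ne0$ is good. Multiplying $f$ by a nonzero coefficient of the
discriminant, we may assume that every $x$ with $f(x)\ne0$ is good. Let $f_m$
be the upper left entry of $A^m$, where $A$ is as in
Proposition~\ref{longest}. By that proposition, $f$ vanishes wherever $f_m$
does. So every irreducible factor of $f_m$ divides $f$. Thus, up to scalars,
the polynomials $f_1,f_2,\ldots$ have only finitely many irreducible factors
altogether, say $\phi_1,\dots,\phi_l$. These are polynomials in the entries of
$A$.

Now substitute
$$A(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta
\end{pmatrix}\oplus\mathrm{id}_{n-2}.$$
We have $f_m(A(\theta))=\cos m\theta$. So each $\phi_a(A(\theta))$ is a
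nonzero trigonometric polynomial, and has finitely many zeros in $[0,\pi]$.
But each of the numbers $\pi/(2m)$, $m\ge1$, is a zero of one of them. This
contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A.~Baker, {\em Transcendental number theory}, Cambridge Univ.
Press (1975).

\bibitem{BYY} P.~Boixeda Alvarez, L.~Ying, G.~Yue, {\em Affine Springer fibers
and the affine matrix ball construction for rectangular type nilpotents},
preprint.

\bibitem{BK} H.~Brenner, A.~Kaid, {\em Syzygy bundles on ${\mathbb P}^2$ and
the weak Lefschetz property}, Illinois J. Math. {\bf 51} (2007), 1299--1308.

\bibitem{BF} T.~Britz, S.~Fomin, {\em Finite posets and Ferrers shapes},
Adv. in Math. {\bf 158} (2001), 86--127.

\bibitem{CPY} M.~Chmutov, P.~Pylyavskyy, E.~Yudovina, {\em Matrix-ball
construction of affine Robinson-Schensted correspondence}, Selecta Math.
(N.S.) {\bf 24} (2018), 667--750.

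\bibitem{CN} D.~Cook~II, U.~Nagel, {\em The weak Lefschetz property, monomial
ideals, and lozenges}, Illinois J. Math. {\bf 55} (2011), 377--395.

\bibitem{FKV} M.~Finkelberg, D.~Kazhdan, Y.~Varshavsky, {\em Lusztig
conjectures on $S$-cells in affine Weyl groups}, arXiv:2006.00451.

\bibitem{Ga} E.~R.~Gansner, {\em Acyclic digraphs, Young tableaux and
nilpotent matrices}, SIAM J. Algebraic Discrete Methods {\bf 2} (1981),
429--440.

\bibitem{GV} I.~Gessel, G.~Viennot, {\em Binomial determinants, paths, and
hook length formulae}, Adv. in Math. {\bf 58} (1985), 300--321.

\bibitem{Gr1} C.~Greene, {\em An extension of Schensted's theorem},
Adv. in Math. {\bf 14} (1974), 254--265.

\bibitem{Gr2} C.~Greene, {\em Some partitions associated with a partially
ordered set}, J. Combin. Theory Ser. A {\bf 20} (1976), 69--79.

\bibitem{HZ} D.~Huang, S.~W.~Zhang, {\em Dual affine Robinson-Schensted
correspondence}, preprint arXiv:2605.20383.

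\bibitem{vL} M.~A.~A.~van Leeuwen, {\em Flag varieties and interpretations of
Young tableau algorithms}, J.~Algebra {\bf 224} (2000), 397--426.

\bibitem{Li} B.~Lindstr\"om, {\em On the vector representations of induced
matroids}, Bull. London Math. Soc. {\bf 5} (1973), 85--90.

\bibitem{Sa} M.~Saks, {\em Duality properties of finite set systems},
Ph.D. thesis, MIT (1980).

\bibitem{Sh} J.-Y.~Shi, {\em The Kazhdan-Lusztig cells in certain affine Weyl
groups}, Lecture Notes in Math. {\bf 1179} (1986).

\bibitem{Sp} N.~Spaltenstein, {\em Classes unipotentes et sous-groupes de
Borel}, Lecture Notes in Math. {\bf 946} (1982).

\bibitem{St} R.~Steinberg, {\em An occurrence of the Robinson-Schensted
correspondence}, J.~Algebra {\bf 113} (1988), 523--528.

\end{thebibliography}
\end{document}
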